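\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\la{\langle}
\def\ra{\rangle}
\def\IC{{\mathbb C}}
\def\IR{{\mathbb R}}
\def\IZ{{\mathbb Z}}
\def\IH{{\mathbb H}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cS{{\mathcal S}}
\def\cW{{\mathcal W}}
\def\bA{{\bf A}}
\def\bB{{\bf B}}
\def\bE{{\bf E}}
\def\bF{{\bf F}}
\def\bK{{\bf K}}
\def\bX{{\bf X}}
\def\bY{{\bf Y}}
\def\bZ{{\bf Z}}
\def\bv{{\bf v}}
\def\cl{{\bf cl}}
\def\dist{{\rm dist}}
\def\tr{{\rm tr}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}

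\begin{document}
\title{Generic failure of preservation of the\\ joint essential matricial range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\bA=(A_1,\dots,A_m)$ be self-adjoint operators on a separable infinite
dimensional Hilbert space, with joint $q$-matricial range $W^q(\bA)$ and joint
essential $q$-matricial range $W^q_{ess}(\bA)$. The tuple has the
{\bf Smith-Ward property} if one tuple $\bK$ of compact self-adjoint operators
satisfies
$$W^q(\bA+\bK)=W^q_{ess}(\bA)\quad\hbox{for all positive integers }q.$$
Li, Paulsen and Poon proved that the property holds whenever $W^1_{ess}(\bA)$ is a
simplex, and Scherer recently found a pair for which it fails. We prove that simplices
are the only sets that guarantee the property: for any other compact convex set
$C\subseteq\IR^m$, it fails on a dense open subset of $\{\bA: W^1_{ess}(\bA)=C\}$.
More generally, for every $N$, either the set $W^N_{ess}(\bA)$ belongs to just one
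compact matrix convex set and guarantees the property, or the property fails on a
dense open subset of the tuples that share this set. Furthermore, for every $m\ge2$,
the tuples with the Smith-Ward property form a closed nowhere dense set in the norm
topology. We also show that the extent of the failure near a given tuple is at least
linear in the size of the perturbation, with a constant that tends to the largest
possible value as $m\to\infty$.
\end{abstract}

AMS Classification. 47A12, 47A13, 47A20, 46L07

Keywords. Joint essential matricial range, Smith-Ward problem, matrix convex set,
lifting property, Calkin algebra.

\section{Introduction}

Let $\cH$ be a separable infinite dimensional Hilbert space. Write $\cB(\cH)$,
$\cS(\cH)$ and $\cK(\cH)$ for the bounded, the self-adjoint and the compact operators
on $\cH$, and $\pi:\cB(\cH)\to\cB(\cH)/\cK(\cH)$ for the quotient map. Let $\IH_q$ be
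the space of Hermitian matrices in $M_q$. Unless stated otherwise, a {\bf tuple} is an
$m$-tuple $\bA=(A_1,\dots,A_m)$ of self-adjoint elements of a unital $C^*$-algebra,
and $\|\bA\|=\max_j\|A_j\|$. Its {\bf joint $q$-matricial range} is
$$W^q(\bA)=\{(\Phi(A_1),\dots,\Phi(A_m)):\Phi\hbox{ is a unital completely positive
map into }M_q\}.$$
For $\bA\in\cS(\cH)^m$, the compressions $V^*\bA V=(V^*A_1V,\dots,V^*A_mV)$ by
isometries $V:\IC^q\to\cH$ form the {\bf joint spatial $q$-matricial range}
$W^q_s(\bA)$. The {\bf joint essential $q$-matricial range} is
$$W^q_{ess}(\bA)=\bigcap\{\cl(W^q_s(\bA+\bK)):\bK\hbox{ is a compact tuple}\},$$
and $W_{ess}(\bA)=W^1_{ess}(\bA)\subseteq\IR^m$ is the {\bf joint essential numerical
range}. A single operator $T$ is identified with the pair $(\re T,\im T)$.

The preservation problem asks for a compact tuple $\bK$ such that
\begin{equation}\label{pres}
\cl(W^q_s(\bA+\bK))=W^q(\bA+\bK)=W^q_{ess}(\bA).
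\end{equation}
If one $\bK$ works for all $q$, then $\bA$ has the {\bf Smith-Ward property}.
Extending results of Smith and Ward \cite{SW} and M\"uller \cite{M}, Li, Paulsen and
Poon \cite{LPP} showed that (\ref{pres}) can always be achieved for $q=1,\dots,N$, and
that it can be achieved for all $q$ if $W_{ess}(\bA)$ is a simplex. Farenick, Li and
Singla \cite{FLS} gave further sufficient conditions in terms of the whole sequence
$(W^q_{ess}(\bA))_{q\ge1}$.

In the other direction, Paulsen \cite{P} showed that the property amounts to a
completely positive lifting of ${\rm span}\{\pi(I),\pi(A_1),\dots,\pi(A_m)\}$, and
gave a counterexample with $m=4$. For $m=3$, see Kavruk \cite{Ka} and Harris
\cite{H1}. The original problem of Smith and Ward, the case $m=2$, was answered in
the negative by Scherer \cite{S}. Harris \cite{H2} then obtained such a counterexample
from every finitely generated unital $C^*$-algebra without the local lifting property.
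These pairs are built from matrices of a special form, chosen to span hyperrigid
operator systems. The constructions neither prescribe the essential numerical range
nor approximate a given operator.

In this paper, we determine exactly which finite sets of levels of the essential
matricial range guarantee the Smith-Ward property. We show that $W^N_{ess}(\bA)$
guarantees it if and only if only one compact matrix convex set has this $N$th level.
In every other case the property fails on a dense open subset of the tuples with that
$N$th level (Theorem \ref{dichotomy}). For $N=1$ this gives the converse of the
simplex theorem of \cite{LPP} in every dimension (Theorem \ref{simplex}). In
particular, {\em every compact convex subset of $\IC$ other than a point, a segment or
a triangle is the essential numerical range of a counterexample to the Smith-Ward
problem}. Moreover, we prove that {\em the counterexamples form a dense open subset of
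$\cB(\cH)$}, and likewise of $\cS(\cH)^m$ for all $m\ge2$ (Theorem \ref{generic}).

The main step is to place a counterexample between any two nested matrix convex sets
(Theorem \ref{between}). It does not use the earlier counterexamples. Two ideas are
borrowed. One is the use of representations of a property (T) group to produce
uniformly separated tuples of matrices, as in Junge and Pisier \cite{JP}, who credit
Voiculescu and Wassermann. The other is the simulation of a given interaction by
second order perturbation theory, as in the perturbation gadgets of Kempe, Kitaev and
Regev \cite{KKR}.

To measure the failure of (\ref{pres}), we use the {\bf defect}
$$\delta(\bA)=\inf_{\bK}\ \sup_{q\ge1}\ \max\{\dist(\bY,W^q_{ess}(\bA)):
\bY\in W^q(\bA+\bK)\},$$
where $\bK$ runs over the compact tuples. Similar distances were used by Passer and
Paulsen \cite{PP} to characterize the lifting property.

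\section{Some basic results}

We will use the following results from \cite[Theorems 2.2 and 3.1]{LPP}.

\begin{theorem}\label{lpp}
Let $\bA\in\cS(\cH)^m$. Then $W^q_{ess}(\bA)=W^q(\pi(\bA))$ for all $q$. For each
$N$, there is a compact tuple $\bK$ such that {\rm(\ref{pres})} holds for
$q=1,\dots,N$.
\end{theorem}

A {\bf compact matrix convex set} is a sequence $\cC=(\cC_q)_{q\ge1}$ of nonempty
compact sets $\cC_q\subseteq\IH_q^m$ that is closed under direct sums and under
compressions by isometries. Its levels $\cC_q$ are convex and uniformly bounded, and
$\cC_N$ determines $\cC_q$ for $q\le N$. Examples are $\cW(\bA)=(W^q(\bA))_q$ and
$\cW_{ess}(\bA)=(W^q_{ess}(\bA))_q$. Inclusions and sums are taken level by level. For
$\bY\in\IH_q^m$ we write $\bY\in\cC$ for $\bY\in\cC_q$, and $\dist(\bY,\cC)$ for
$\dist(\bY,\cC_q)$.

A {\bf simplex} is the convex hull of finitely many affinely independent points. The
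next result is due to Passer, Shalit and Solel \cite[Theorem 4.1]{PSS}.

\begin{theorem}\label{pss}
A nonempty compact convex set $C\subseteq\IR^m$ is the first level of exactly one
compact matrix convex set if $C$ is a simplex, and of more than one otherwise.
\end{theorem}

A {\bf pencil} of size $n$ is an element $L=(L_0,\dots,L_m)$ of $\IH_n^{m+1}$. Set
$$L[\bA]=\sum_{j=1}^mL_j\otimes A_j,\qquad L(\bA)=L_0\otimes I+L[\bA],\qquad
|L|=\sum_{j=1}^m\|L_j\|.$$
Let $\lambda(L,\bA)$ be the largest point in the spectrum of $L(\bA)$, and let
$$\lambda_e(L,\bA)=\lambda(L,\pi(\bA)),\qquad
h(L,\cC)=\sup\{\lambda(L,\bY):\bY\in\cC\}.$$
For every tuple $\bY$ of matrices,
\begin{equation}\label{distance}
\lambda(L,\bY)-h(L,\cC)\le|L|\,\dist(\bY,\cC).
\end{equation}
The {\bf Schmidt rank} of a vector in $\IC^n\otimes\cG$ is the least dimension of a
subspace $\cG_0$ of the Hilbert space $\cG$ such that the vector lies in
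$\IC^n\otimes\cG_0$. It is at most $n$. If $\IC^n\otimes\IC^n$ is identified with
$M_n$, it is the usual rank.

\begin{lemma}\label{pencil}
Let $\cC,\cD$ be compact matrix convex sets and let $\bA$ be a tuple.
\begin{itemize}
\item[{\rm(a)}] $h(L,\cW(\bA))=\lambda(L,\bA)$ for every pencil $L$.
\item[{\rm(b)}] If $\bY\in\IH_n^m\setminus\cC_n$, then $\lambda(L,\bY)>h(L,\cC)$ for
some pencil $L$ of size $n$. Consequently, $\cC\subseteq\cD$ if and only if
$h(L,\cC)\le h(L,\cD)$ for all $L$.
\item[{\rm(c)}] If $0$ is an interior point of $\cC_1$, then there is $r>0$ such that
$\cC$ contains all tuples of matrices of norm at most $r$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Unital completely positive maps do not increase $\lambda(L,\cdot)$. Conversely,
represent $\bA$ faithfully on $\cG$. A unit vector $\zeta\in\IC^n\otimes\cG$ lies in
$\IC^n\otimes\cG_0$ with $\dim\cG_0\le n$, and the compression $\bY$ of $\bA$ to
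$\cG_0$ satisfies $\lambda(L,\bY)\ge\la L(\bA)\zeta,\zeta\ra$.

(b) After a translation we have $0\in\cC_1$. The first assertion is then the
separation theorem of Effros and Winkler \cite[Theorem 5.4]{EW}.

(c) Choose $r$ with $[-mr,mr]^m\subseteq\cC_1$. If $\|\bY\|\le r$, then $\bY$ is the
average of the $m$ tuples $(0,\dots,mY_j,\dots,0)$. Each of these is unitarily
equivalent to a direct sum of points of $\cC_1$.
\end{proof}

We always have $W^q_{ess}(\bA)\subseteq\cl(W^q_s(\bA+\bK))\subseteq W^q(\bA+\bK)$.
Thus $\bA$ has the Smith-Ward property if and only if
$\cW(\bA+\bK)\subseteq\cW_{ess}(\bA)$ for some compact $\bK$. If this inclusion fails
for a given $\bK$, then $\lambda(L,\bA+\bK)>\lambda_e(L,\bA)$ for some $L$. The proof
of (a) then shows that even $W^q_s(\bA+\bK)\not\subseteq W^q_{ess}(\bA)$ for all large
$q$.

\begin{lemma}\label{blocks}
Let $\bZ\in\cS(\cH)^m$, let $V_i:\IC^{n_i}\to\cH$, $i\ge1$, be isometries with
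mutually orthogonal ranges, and let $\bY^{(i)}=V_i^*\bZ V_i$.
\begin{itemize}
\item[{\rm(a)}] A tuple occurring infinitely often among the $\bY^{(i)}$ belongs to
$\cW_{ess}(\bZ)$.
\item[{\rm(b)}] $\delta(\bZ)\ge\limsup_i\dist(\bY^{(i)},\cW_{ess}(\bZ))$.
\item[{\rm(c)}] If $\bZ=\oplus_i\bY^{(i)}$, then
$\lambda_e(L,\bZ)=\limsup_i\lambda(L,\bY^{(i)})$ for every pencil $L$.
\end{itemize}
\end{lemma}

\begin{proof}
For compact $\bK$ we have $\|V_i^*(\bZ+\bK)V_i-\bY^{(i)}\|\to0$. This gives (a) and
(b). In (c), the operator $L(\bZ)$ is the direct sum of the matrices $L(\bY^{(i)})$.
\end{proof}

A tuple as in (c) will be called {\bf block diagonal}. Invertible affine maps of
$\IR^m$ act on tuples and on matrix convex sets. They preserve the Smith-Ward
property, and they change distances and defects by bounded factors.

\begin{theorem}\label{defect}
Let $\bA,\bB\in\cS(\cH)^m$. Then $|\delta(\bA)-\delta(\bB)|\le2\|\bA-\bB\|$, and
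$\delta(t\bA)=t\delta(\bA)$ for $t>0$. Moreover, $\bA$ has the Smith-Ward property if
and only if $\delta(\bA)=0$.
\end{theorem}

\begin{proof}
Unital completely positive maps are contractive. So the Hausdorff distance between
$W^q(\bA+\bK)$ and $W^q(\bB+\bK)$ is at most $\|\bA-\bB\|$, and so is the one between
$W^q(\pi(\bA))$ and $W^q(\pi(\bB))$. This gives the inequality. Homogeneity is clear,
and the Smith-Ward property clearly implies $\delta(\bA)=0$.

Suppose $\delta(\bA)=0$, and let $\cC=\cW_{ess}(\bA)$. After an affine change,
$\cC_1$ is a neighborhood of $0$ in $\IR^k\times\{0\}$ for some $k$. The entries
$A_{k+1},\dots,A_m$ are then compact and may be discarded. So we may assume that $0$
is interior to $\cC_1$ in $\IR^m$. Then $\pi(I),\pi(A_1),\dots,\pi(A_m)$ form a basis
of an operator system $S$.

Take $r$ as in Lemma \ref{pencil}(c), and let $s>0$. For a suitable compact $\bK$,
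every member of $\cW(\bA+\bK)$ is within $sr$ of $\cC$. Hence
$\cW(\bA+\bK)\subseteq\cC+s\cC=(1+s)\cC$. By Lemma \ref{pencil}(a), the unital map
$\pi(A_j)\mapsto(A_j+K_j)/(1+s)$ is completely positive on $S$. It lifts the map
$\pi(A_j)\mapsto\pi(A_j)/(1+s)$, which tends to the identity of $S$ as $s\to0$.

By Arveson \cite[Theorem 6]{Ar}, the liftable unital completely positive maps from a
separable operator system to a quotient $C^*$-algebra form a point-norm closed set.
So there is a unital completely positive map $\pi(A_j)\mapsto A_j+K'_j$ with $\bK'$
compact. It follows that $\cW(\bA+\bK')\subseteq\cC$.
\end{proof}

The next result moves a counterexample close to any given tuple. Its proof uses
Voiculescu's theorem \cite{V} (see also \cite{Ar}) in the following form. If $\rho$ is
a unital representation of $C^*(\pi(I),\pi(\bA))$ on a separable space and
$\varepsilon>0$, then there is a unitary $U$ such that
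$U^*(\bA\oplus\rho(\pi(\bA)))U-\bA$ is compact and has norm less than $\varepsilon$.

\begin{theorem}\label{sum}
Let $\bA,\bZ\in\cS(\cH)^m$ and $\varepsilon>0$. There is $\bB\in\cS(\cH)^m$ such that
$$\|\bB-\bA\|\le\|\bZ\|+\varepsilon,\qquad
\cW_{ess}(\bB)=\cW_{ess}(\bA)+\cW_{ess}(\bZ),\qquad\delta(\bB)\ge\delta(\bZ).$$
\end{theorem}

\begin{proof}
Let $\cC=\cW_{ess}(\bA)$ and $\cE=\cW_{ess}(\bZ)$, and fix $\bv\in\cE_1$. Choose finite
rank projections $Q_k$ increasing to $I$, and set
$$\bZ^{(k)}=(I-Q_k)\bZ(I-Q_k)+\bv Q_k.$$
This is a finite rank perturbation of $\bZ$ of norm at most $\|\bZ\|$. For each pencil
$L$, the positive part of $L(\bZ)-\lambda_e(L,\bZ)I$ is compact, and
$\lambda(L,\bv)\le h(L,\cE)=\lambda_e(L,\bZ)$. Therefore
$\limsup_k\lambda(L,\bZ^{(k)})\le h(L,\cE)$.

By the definition of the defect, there is $\bE^{(k)}\in\cW(\bZ^{(k)})$, of size $n$
say, with $d_k:=\dist(\bE^{(k)},\cE)\ge\delta(\bZ)-1/k$. We claim that some
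$\bY^{(k)}\in\cC_n$ satisfies
$$\dist(\bY^{(k)}+\bE^{(k)},\cC+\cE)\ge d_k.$$
This is trivial if $d_k=0$. Otherwise there is a real functional $f$ of norm one on
$\IH_n^m$ with $f(\bE^{(k)})\ge d_k+\max_{\cE_n}f$, and we let $\bY^{(k)}$ maximize $f$
on $\cC_n$.

Choose a countable dense subset of each $\cC_q\times\cE_q$. List all these pairs so
that each occurs infinitely often, and interlace this list with the pairs
$(\bY^{(k)},\bE^{(k)})$. Denote the resulting sequence by $(\bY^{(i)},\bE^{(i)})$. Then
$\|\bE^{(i)}\|\le\|\bZ\|$, and
\begin{equation}\label{limsup}
\limsup_i\lambda(L,\bE^{(i)})\le h(L,\cE)\quad\hbox{for every pencil }L.
\end{equation}
By Stinespring's theorem, $\bY^{(i)}=V_i^*\rho_i(\pi(\bA))V_i$ for isometries $V_i$ and
unital representations $\rho_i$ of $C^*(\pi(I),\pi(\bA))$ on separable spaces. Define
$$\bA'=\bA\oplus\bigoplus_i\rho_i(\pi(\bA)),\qquad
\bE=\bv I\oplus\bigoplus_i\big(V_i\bE^{(i)}V_i^*+\bv(I-V_iV_i^*)\big).$$
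Take a unitary $U$ such that $U^*\bA'U-\bA$ is compact and has norm less than
$\varepsilon$. Let $\bB=U^*(\bA'+\bE)U$. Then $\|\bB-\bA\|\le\|\bZ\|+\varepsilon$.

The tuple $\bE$ is unitarily equivalent to the direct sum of the $\bE^{(i)}$ and of
copies of $\bv$. So $\cW_{ess}(\bE)\subseteq\cE$ by (\ref{limsup}) and Lemmas
\ref{blocks}(c) and \ref{pencil}. Also $\cW_{ess}(\bA')=\cC$. Applying a unital
completely positive map to $\pi(\bA')+\pi(\bE)$, we see that
$\cW_{ess}(\bB)\subseteq\cC+\cE$.

Finally, the tuples $\bY^{(i)}+\bE^{(i)}$ are compressions of $\bB$ to mutually
orthogonal subspaces. Lemma \ref{blocks}(a) gives $\cC+\cE\subseteq\cW_{ess}(\bB)$, and
Lemma \ref{blocks}(b) gives $\delta(\bB)\ge\delta(\bZ)$.
\end{proof}

\section{Preservation problems}

Our first aim is to construct a counterexample whose essential matricial range lies
between two prescribed sets. We need three lemmas. The first is a standard estimate of
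second order perturbation theory. We include a proof because the constants must be
independent of the dimension.

\begin{lemma}\label{second}
Let $P,T_1,T_2$ be Hermitian matrices with $\|T_1\|,\|T_2\|\le\beta$. Suppose that
$\ker P\ne\{0\}$, that all nonzero eigenvalues of $P$ are at most $-\gamma<0$, and that
the compression of $T_1$ to $\ker P$ is zero. Let $R$ be $(-P)^{-1}$ on
$(\ker P)^\perp$ and $0$ on $\ker P$. Let $\mu$ be the largest eigenvalue of the
compression of $T_2+T_1RT_1$ to $\ker P$. Then
$$\lambda_{\max}(P+tT_1+t^2T_2)=t^2\mu+O(t^3)\qquad(0<t\le1),$$
where the implied constant depends only on $\beta$ and $\gamma$.
\end{lemma}

\begin{proof}
Let $T=P+tT_1+t^2T_2$. Suppose $\zeta=z+w$ with $z\in\ker P$, $\|z\|\le1$,
$w\perp\ker P$ and $\|w\|=O(t)$. Since $T_1z\perp\ker P$, we have $PRT_1z=-T_1z$.
Hence
\begin{align*}
\la T\zeta,\zeta\ra&=\la Pw,w\ra+2t\,\re\la T_1z,w\ra+t^2\la T_2z,z\ra+O(t^3)\\
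&=t^2\la(T_2+T_1RT_1)z,z\ra+\la P(w-tRT_1z),w-tRT_1z\ra+O(t^3).
\end{align*}
For the lower bound, let $z$ be a unit eigenvector for $\mu$ and let $w=tRT_1z$. Then
$\|\zeta\|^2=1+O(t^2)$.

For the upper bound, let $\zeta$ be a unit eigenvector for $\lambda_{\max}(T)$. Since
$|\lambda_{\max}(T)|\le2\beta t$, we get $\gamma\|w\|\le\|P\zeta\|\le4\beta t$. So the
formula applies, with $\|z\|^2=1-O(t^2)$, and its middle term is nonpositive.
\end{proof}

The next lemma is the key to the construction. It says that two variables suffice to
simulate four, near any suitably nondegenerate point.

\begin{lemma}\label{simulate}
Let $m,n\ge2$, let $\bX\in\IH_n^m$, and let $L$ be a pencil of size $n$. Suppose that
the largest eigenvalue of $L(\bX)$ is $0$, that it is simple, and that its eigenvector
has Schmidt rank $n$. Then there is $c>0$ with the following property. Given
$0<t\le1$, one can assign to each quadruple $y=(y_1,\dots,y_4)$ of Hermitian
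contractions, of any size $d$, a pencil $L^y$ and a tuple $\bX^y$ of size $nd$ such
that
$$\|L^y_j-L_j\otimes I_d\|\le ct\quad(0\le j\le m),\qquad
\|\bX^y-\bX\otimes I_d\|\le ct,$$
and such that any two quadruples $a,y$, possibly of different sizes, satisfy
\begin{equation}\label{gadget}
\Big|\lambda(L^a,\bX^y)-t^2\lambda_{\max}\Big(\sum_{\alpha=1}^4a_\alpha\otimes
y_\alpha\Big)\Big|\le ct^3.
\end{equation}
\end{lemma}

\begin{proof}
Let $P=L(\bX)$, let $\xi$ be a unit vector in $\ker P$, and define $R$ as in Lemma
\ref{second}. Write $\omega(T)=\la T\xi,\xi\ra$. Since $\xi$ has Schmidt rank $n$, both
$G\mapsto(I\otimes G)\xi$ and $G\mapsto(G\otimes I)\xi$ are bijections from $M_n$ onto
$\IC^n\otimes\IC^n$. Hence the bilinear form $(G,G')\mapsto\omega(G\otimes G')$ on
$M_n\times M_n$ is nondegenerate.

For a pencil $M$ of size $n$ and $\bF\in\IH_n^m$, define the real bilinear form
$$b(M,\bF)=\omega\big(M[\bF]+M(\bX)\,R\,L[\bF]+L[\bF]\,R\,M(\bX)\big).$$
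We claim that $b$ has rank at least $5$. Suppose $b(M,\bF)=0$ for all $M$. Choose
$G\in M_n$ with $RL[\bF]\xi=(I\otimes G)\xi$. Then, for all $M$,
$$0=b(M,\bF)=\omega\big(M_0\otimes(G+G^*)\big)
+\sum_{j=1}^m\omega\big(M_j\otimes(F_j+X_jG+G^*X_j)\big).$$
Since $\IH_n$ spans $M_n$, nondegeneracy gives $G^*=-G$ and $F_j=GX_j-X_jG$ for all
$j$. Such tuples $\bF$ form a real space of dimension at most $n^2-1$, because scalar
$G$ give $\bF=0$. So the rank of $b$ is at least $mn^2-(n^2-1)\ge5$.

The condition $\omega(L[\bF])=0$ lowers the rank by at most one. Hence there are
pencils $M^1,\dots,M^4$ and tuples $\bF^1,\dots,\bF^4$ satisfying the first two of the
conditions
\begin{equation}\label{dual}
b(M^\alpha,\bF^\beta)=\delta_{\alpha\beta},\qquad\omega(L[\bF^\beta])=0,\qquad
\omega(M^\alpha(\bX))=0.
\end{equation}
Since $R\xi=0$, adding a scalar to $M^\alpha_0$ does not change $b(M^\alpha,\cdot)$.
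So we can arrange the third condition too. Next, $L_1,\dots,L_m$ are not all zero,
because $P$ has a simple eigenvalue and $n\ge2$. By nondegeneracy, there is
$\bF^0\in\IH_n^m$ with $\omega(L[\bF^0])=1$.

Consider the Hermitian matrices
$$p(a)=\sum_{\alpha,\beta=1}^4\omega\big(M^\alpha(\bX)RM^\beta(\bX)\big)\,a_\alpha
a_\beta,\qquad
p'(y)=\sum_{\alpha,\beta=1}^4\omega\big(L[\bF^\alpha]RL[\bF^\beta]\big)\,y_\alpha
y_\beta.$$
Their norms are bounded independently of $a$ and $y$. Define
\begin{align*}
L^a_j&=L_j\otimes I+t\sum_{\alpha=1}^4M^\alpha_j\otimes a_\alpha
-t^2\delta_{j0}\,I_n\otimes p(a)&&(0\le j\le m),\\
X^y_j&=X_j\otimes I+t\sum_{\beta=1}^4F^\beta_j\otimes y_\beta
-t^2F^0_j\otimes p'(y)&&(1\le j\le m).
\end{align*}
The two norm estimates are clear. After a reordering of the tensor factors,
$$L^a(\bX^y)=P\otimes I\otimes I+tT_1+t^2T_2+O(t^3),$$
where
\begin{align*}
T_1&=\sum_\alpha M^\alpha(\bX)\otimes a_\alpha\otimes I
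+\sum_\beta L[\bF^\beta]\otimes I\otimes y_\beta,\\
T_2&=\sum_{\alpha,\beta}M^\alpha[\bF^\beta]\otimes a_\alpha\otimes y_\beta
-I\otimes p(a)\otimes I-L[\bF^0]\otimes I\otimes p'(y).
\end{align*}
The norms of $T_1$ and $T_2$, and the constant in $O(t^3)$, are bounded independently
of $a$ and $y$.

Compression to the kernel of $P\otimes I\otimes I$ amounts to applying $\omega$ to the
first factor. By (\ref{dual}), the compression of $T_1$ is zero. The compression of
$T_1(R\otimes I\otimes I)T_1$ is
$$p(a)\otimes I+I\otimes p'(y)+\sum_{\alpha,\beta}
\omega\big(M^\alpha(\bX)RL[\bF^\beta]+L[\bF^\beta]RM^\alpha(\bX)\big)\,
a_\alpha\otimes y_\beta.$$
Adding the compression of $T_2$ cancels the first two terms and leaves
$$\sum_{\alpha,\beta}b(M^\alpha,\bF^\beta)\,a_\alpha\otimes y_\beta
=\sum_\alpha a_\alpha\otimes y_\alpha.$$
Now (\ref{gadget}) follows from Lemma \ref{second}.
\end{proof}

The third lemma is the property (T) construction referred to in the introduction. A
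bar denotes entrywise complex conjugation.

\begin{lemma}\label{kazhdan}
There are $0<\kappa\le1$ and quadruples $y^{(k)}$, $k\ge1$, of Hermitian contractive
matrices such that
$$\lambda_{\max}\Big(\sum_{\alpha=1}^4\overline{y^{(k)}_\alpha}\otimes
y^{(l)}_\alpha\Big)\quad\hbox{equals $2$ if $k=l$, and is at most $2-\kappa$ if
$k\ne l$.}$$
\end{lemma}

\begin{proof}
The group $\Gamma=SL_3(\IZ)$ is generated by $g_1=I+e_{12}$ and a cyclic permutation
matrix $g_2$, since conjugates of $g_1$ by powers of $g_2$, together with their
commutators, give all the matrices $I+e_{ij}$, $i\ne j$. It has property (T); see
\cite[Chapter 1]{BHV}. Thus there is $0<\kappa\le1$ such that
\begin{equation}\label{gap}
\re\sigma(g_1)+\re\sigma(g_2)\le(2-\kappa)I
\end{equation}
for every unitary representation $\sigma$ of $\Gamma$ without nonzero invariant
vectors. Since $\Gamma$ has finite quotients of unbounded order, it has a sequence of
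pairwise inequivalent finite dimensional irreducible unitary representations $\rho_k$.
Let
$$y^{(k)}=(\re\rho_k(g_1),\ \im\rho_k(g_1),\ \re\rho_k(g_2),\ \im\rho_k(g_2)).$$
The sum in the statement equals $\re\sigma(g_1)+\re\sigma(g_2)$ with
$\sigma=\overline{\rho_k}\otimes\rho_l$. By Schur's lemma, $\sigma$ has a nonzero
invariant vector exactly when $k=l$.
\end{proof}

\begin{theorem}\label{between}
Let $\cC\subseteq\cD$ be distinct compact matrix convex sets, and suppose that $\cD_1$
is not contained in a line. Then there is a block diagonal tuple $\bZ\in\cS(\cH)^m$
such that
$$\cC\subseteq\cW_{ess}(\bZ)\subseteq\cD\qquad\hbox{and}\qquad\delta(\bZ)>0.$$
\end{theorem}

\begin{proof}
After an affine change, we may discard the coordinates that vanish on $\cD$. So we
assume that $m\ge2$ and that $\cD_1$ has nonempty interior in $\IR^m$. We first find
$n\ge2$, a tuple $\bX\in\IH_n^m$, a pencil $L$ of size $n$, and $r>0$ such that
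\begin{itemize}
\item[(i)] for all $d$, every tuple in $\IH_{nd}^m$ within $r$ of $\bX\otimes I_d$
belongs to $\cD$;
\item[(ii)] $\lambda(L,\bX)>h(L,\cC)$;
\item[(iii)] $\lambda(L,\bX)$ is a simple eigenvalue of $L(\bX)$, and its eigenvector
has Schmidt rank $n$.
\end{itemize}

Suppose $\cC_1=\cD_1$. We may assume that $0$ is interior to $\cD_1$. Let $n\ge2$ be the
least integer with $\cC_n\ne\cD_n$, and take $\bX'\in\cD_n\setminus\cC_n$. For small
$s>0$, the tuple $\bX=(1-s)\bX'$ lies in $\cD_n\setminus\cC_n$. It satisfies (i) by
convexity and Lemma \ref{pencil}(c). Lemma \ref{pencil}(b) gives $L$ satisfying (ii).

If an eigenvector for $\lambda(L,\bX)$ had Schmidt rank $k<n$, then a compression
$\bY\in\cD_k=\cC_k$ of $\bX$ would satisfy $\lambda(L,\bY)\ge\lambda(L,\bX)$, contrary
to (ii). So the eigenspace, viewed as a complex subspace of $M_n$, contains no nonzero
singular matrix. Such a subspace has dimension at most one, because $G-zG'$ is singular
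for some $z\in\IC$ whenever $G'$ is invertible. This proves (iii).

Suppose next that $\cC_1\ne\cD_1$. Then some interior point of $\cD_1$ lies outside
$\cC_1$. After an affine change, this point is $0$ and $x_1\le-1$ on $\cC_1$. Let $n=2$,
$\sigma_1=e_{11}-e_{22}$ and $\sigma_2=e_{12}+e_{21}$, and set
$$\bX=(s^2\sigma_1,\,s\sigma_2,\,0,\dots,0),\qquad
L=(s^2\sigma_1,\,I_2,\,s\sigma_2,\,0,\dots,0).$$
Then $L(\bX)=s^2(\sigma_1\otimes I+I\otimes\sigma_1+\sigma_2\otimes\sigma_2)$ has
eigenvalues $\pm\sqrt5s^2$ and $\pm s^2$. The largest has eigenvector
$e_1\otimes e_1+(\sqrt5-2)\,e_2\otimes e_2$. Also $h(L,\cC)\le-1+O(s)$. So (i)--(iii)
hold for small $s>0$.

In both cases, subtract a scalar from $L_0$ so that $\lambda(L,\bX)=0$ and
$h(L,\cC)<0$. Apply Lemma \ref{simulate} to the quadruples of Lemma \ref{kazhdan} and
their conjugates, and write
$$\bX^{(k)}=\bX^{y^{(k)}},\qquad L^{(k)}=L^{\overline{y^{(k)}}}.$$
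Since $\cC$ is bounded, $h(L^{(k)},\cC)\le h(L,\cC)+O(t)$ uniformly in $k$. Fix
$0<t\le1$ so small that $ct\le\min\{r,\kappa/4\}$ and $h(L^{(k)},\cC)\le0$ for all $k$.
Then $\bX^{(k)}\in\cD$ by (i), and (\ref{gadget}) gives
\begin{equation}\label{separated}
\lambda(L^{(k)},\bX^{(k)})\ge(2-\kappa/4)t^2,\qquad
\lambda(L^{(k)},\bX^{(l)})\le(2-3\kappa/4)t^2\quad(l\ne k).
\end{equation}

Choose a countable dense subset of each $\cC_q$. Let $\bZ$ be the direct sum of
infinitely many copies of each of these tuples and of one copy of each $\bX^{(k)}$. All
the summands belong to $\cD$. So Lemmas \ref{blocks} and \ref{pencil} give
$\cC\subseteq\cW_{ess}(\bZ)\subseteq\cD$.

For fixed $k$, every summand $\bY$ other than the single summand $\bX^{(k)}$ satisfies
$\lambda(L^{(k)},\bY)\le(2-3\kappa/4)t^2$. Hence
$$h(L^{(k)},\cW_{ess}(\bZ))=\lambda_e(L^{(k)},\bZ)\le(2-3\kappa/4)t^2.$$
Since $|L^{(k)}|\le|L|+mc$, it follows from (\ref{distance}) and (\ref{separated}) that
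\begin{equation}\label{eta}
\dist(\bX^{(k)},\cW_{ess}(\bZ))\ge\eta:=\frac{\kappa t^2}{2(|L|+mc)}
\qquad\hbox{for all }k.
\end{equation}
By Lemma \ref{blocks}(b), $\delta(\bZ)\ge\eta>0$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{dichotomy}
Let $\cC$ be a compact matrix convex set, let $N$ be a positive integer, and let
$$\cF=\{\bA\in\cS(\cH)^m:W^N_{ess}(\bA)=\cC_N\}.$$
\begin{itemize}
\item[{\rm(1)}] If $\cC$ is the only compact matrix convex set with $N$th level
$\cC_N$, then every member of $\cF$ has the Smith-Ward property.
\item[{\rm(2)}] Otherwise, the members of $\cF$ without the Smith-Ward property form a
dense open subset of $\cF$ in the norm topology, and this subset contains a block
diagonal tuple.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Let $\bA\in\cF$. By Theorem \ref{lpp}, there is a compact $\bK$ with
$W^N(\bA+\bK)=\cC_N$. Both $\cW(\bA+\bK)$ and $\cW_{ess}(\bA)$ have $N$th level
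$\cC_N$, so they coincide.

(2) Choose compact matrix convex sets $\cD,\cD'$ with $N$th level $\cC_N$ such that
$\cD\not\subseteq\cD'$. Both have first level $\cC_1$. By Theorem \ref{pss}, this set
is not a point or a segment. Apply Theorem \ref{between} to $\cD\cap\cD'\subseteq\cD$.
We obtain a block diagonal $\bZ\in\cF$ with $\delta(\bZ)>0$.

Let $\bA\in\cF$ and $0<t<1$. Theorem \ref{sum}, applied to $(1-t)\bA$ and $t\bZ$ with
$\varepsilon=t$, gives $\bB$ such that
$$\|\bB-\bA\|\le t(\|\bA\|+\|\bZ\|+1),\qquad
W^N_{ess}(\bB)=(1-t)\cC_N+t\cC_N=\cC_N,$$
and $\delta(\bB)\ge t\delta(\bZ)>0$. This proves density. Openness follows from Theorem
\ref{defect}.
\end{proof}

Taking $N=1$ and using Theorem \ref{pss}, we get the following characterization. The
implication (a)$\Rightarrow$(b) is \cite[Theorem 3.3]{LPP} in the full dimensional
case; see also \cite{FLS}.

\begin{theorem}\label{simplex}
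Let $C\subseteq\IR^m$ be a nonempty compact convex set, and let
$\cF=\{\bA\in\cS(\cH)^m:W_{ess}(\bA)=C\}$. The following conditions are equivalent.
\begin{itemize}
\item[{\rm(a)}] $C$ is a simplex.
\item[{\rm(b)}] Every member of $\cF$ has the Smith-Ward property.
\item[{\rm(c)}] Every block diagonal member of $\cF$ has the Smith-Ward property.
\item[{\rm(d)}] The Smith-Ward property holds on some nonempty relatively open subset
of $\cF$.
\end{itemize}
\end{theorem}

\begin{proof}
The set $\cF$ is nonempty, since it contains a diagonal tuple whose entries run
infinitely often through a countable dense subset of $C$. If (a) holds, then (b), (c)
and (d) follow from Theorem \ref{dichotomy}(1). If (a) fails, they all fail by Theorem
\ref{dichotomy}(2).
\end{proof}

\begin{remark}
For $N\ge2$, case (1) of Theorem \ref{dichotomy} is not confined to simplices. Let
$m=N=2$ and $\cC=\cW(2e_{12})$. By Ando's theorem \cite{An}, $\cC$ consists of all
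matrices of numerical radius at most one. A compact matrix convex set with the same
second level contains $2e_{12}$ and has the unit disk as its first level, so it equals
$\cC$. Thus the disk alone does not guarantee the Smith-Ward property, but this
particular second level over it does, in agreement with \cite{FLS}. We do not have a
geometric description of all the sets $\cC_N$ in case (1) when $N\ge2$.

There is also a dichotomy when all levels are prescribed. By the last paragraph of the
proof of Theorem \ref{dichotomy}, if one tuple with $\cW_{ess}(\bA)=\cC$ fails the
Smith-Ward property, then the property fails on a dense open subset of these tuples.
\end{remark}

Finally, we drop all constraints on the essential range. Let
$$\Delta_m=\sup\{\delta(\bZ):\bZ\in\cS(\cH)^m,\ \|\bZ\|\le1\}.$$

\begin{theorem}\label{generic}
Let $m\ge2$. Then $\Delta_m>0$, and for every $\bA\in\cS(\cH)^m$ and $\varepsilon>0$,
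\begin{equation}\label{linear}
\Delta_m\,\varepsilon\le\sup\{\delta(\bB):\|\bB-\bA\|\le\varepsilon\}
\le\delta(\bA)+2\varepsilon.
\end{equation}
Consequently, the tuples with the Smith-Ward property form a closed nowhere dense
subset of $\cS(\cH)^m$. In particular, the operators without the Smith-Ward property
form a dense open subset of $\cB(\cH)$.
\end{theorem}

\begin{proof}
Theorem \ref{simplex}, applied to a cube, and Theorem \ref{defect} give $\Delta_m>0$.
Let $\|\bZ\|\le1$ and $0<t<\varepsilon$. Theorem \ref{sum}, applied to $\bA$ and
$t\bZ$, gives $\bB$ with $\|\bB-\bA\|\le\varepsilon$ and
$\delta(\bB)\ge t\delta(\bZ)$. This proves the first inequality. The remaining
assertions follow from it and Theorem \ref{defect}.
\end{proof}

\section{Related results}

The first inequality in (\ref{linear}) is an equality for $\bA=0$, so $\Delta_m$ is the
best constant there. We have not determined $\Delta_m$ for a fixed $m\ge2$. However,
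for tuples with the Smith-Ward property, the two bounds in (\ref{linear}) agree in the
limit.

\begin{proposition}\label{two}
The sequence $\Delta_m$ is nondecreasing and converges to $2$.
\end{proposition}

\begin{proof}
Appending a zero entry does not change the defect, and $\Delta_m\le2$ by Theorem
\ref{defect}. It suffices to find, for each integer $r\ge2$, some $m$ with
$\Delta_m\ge2-4/r$.

Use the notation in the proof of Lemma \ref{kazhdan}, and let $d_k=\dim\rho_k$. By
(\ref{gap}), for $k\ne l$ the representation $\overline{\rho_k}\otimes\rho_l$ sends
$\frac18(4+g_1+g_1^{-1}+g_2+g_2^{-1})$ to a positive matrix of norm at most
$1-\kappa/4$. Expanding a high power of this element, we get a finite list $\Omega$ in
$\Gamma$, with repetitions, such that
$$G_{kl}=\frac1{|\Omega|}\sum_{g\in\Omega}\overline{\rho_k(g)}\otimes\rho_l(g)
\qquad\hbox{satisfies}\qquad\|G_{kl}\|^2\le1/r\quad(k\ne l).$$
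Let $j$ run over the $m=(3|\Omega|)^r$ choices of $r$ entries $\gamma_1,\dots,\gamma_r$
of $\Omega$ and $r$ cube roots of unity $z_1,\dots,z_r$. Define
$$P^{(k)}_j=\frac1r\sum_{s,s'=1}^re_{ss'}\otimes z_s\overline{z_{s'}}\,
\rho_k(\gamma_s\gamma_{s'}^{-1}).$$
This is a projection of rank $d_k$ in $M_{rd_k}$. The average of
$\overline{z_s}z_{s'}z_i\overline{z_{i'}}$ is zero unless $(s,i)=(s',i')$ or
$(s,s')=(i,i')$. So, after a reordering of the tensor factors,
$$\frac1m\sum_j\overline{P^{(k)}_j}\otimes P^{(l)}_j
=\frac1{r^2}\Big(I+\sum_{s\ne s'}e_{ss'}\otimes e_{ss'}\otimes G_{kl}G_{kl}^*\Big).$$
For $k\ne l$, this has norm at most $r^{-2}(1+(r-1)/r)\le2/r^2$.

Let $X^{(k)}_j=2P^{(k)}_j-I$ and $\bZ=\oplus_k\bX^{(k)}$, so that $\|\bZ\|=1$. Fix $k$
and $\bY\in W^{rd_k}_{ess}(\bZ)$. By Lemmas \ref{blocks}(c) and \ref{pencil}(a),
$$\frac1m\sum_j\overline{P^{(k)}_j}\otimes\frac{Y_j+I}2\le\frac2{r^2}\,I.$$
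Evaluate this at the unit vector $(rd_k)^{-1/2}\sum_ie_i\otimes e_i$. We find an index
$j$ with
$$\frac1{rd_k}\,\tr\Big(P^{(k)}_j\,\frac{Y_j+I}2\Big)\le\frac2{r^2},
\qquad\hbox{that is,}\qquad\frac1{d_k}\,\tr(P^{(k)}_jY_j)\le-1+\frac4r.$$
Since $\tr(P^{(k)}_jX^{(k)}_j)=d_k$, we get $\|X^{(k)}_j-Y_j\|\ge2-4/r$. By Lemma
\ref{blocks}(b), $\delta(\bZ)\ge2-4/r$.
\end{proof}

An operator system has the {\bf lifting property} if every unital completely positive
map from it to a quotient of a unital $C^*$-algebra has a unital completely positive
lift. Harris \cite{H2} constructed many three dimensional systems without this
property. Theorem \ref{between} shows that they occur between any two nested matricial
ranges. As in \cite{JP}, passing to subsequences shows that they even form a
nonseparable family there.

\begin{proposition}
Let $\cC\subseteq\cD$ be as in Theorem {\rm\ref{between}}. There are $\eta>0$ and
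continuum many tuples $\bZ_J$ with $\cC\subseteq\cW_{ess}(\bZ_J)\subseteq\cD$ such that
\begin{itemize}
\item[{\rm(1)}] the operator system spanned by $\pi(I)$ and the entries of
$\pi(\bZ_J)$ does not have the lifting property;
\item[{\rm(2)}] if $J\ne J'$, then for some $q$ the Hausdorff distance between
$W^q_{ess}(\bZ_J)$ and $W^q_{ess}(\bZ_{J'})$ is at least $\eta$.
\end{itemize}
\end{proposition}

\begin{proof}
We use the notation in the proof of Theorem \ref{between}; the affine changes made
there affect only the value of $\eta$. For a set $J$ of even positive integers, form
$\bZ_J$ by adding to $\bZ$ infinitely many summands $\bX^{(k)}$ for each $k\in J$. As
before, $\cC\subseteq\cW_{ess}(\bZ_J)\subseteq\cD$.

If $k\in J$, then $\bX^{(k)}\in\cW_{ess}(\bZ_J)$. If $k\notin J$, the proof of
(\ref{eta}) gives $\dist(\bX^{(k)},\cW_{ess}(\bZ_J))\ge\eta$. This proves (2). Using
the odd $k$, it also gives $\delta(\bZ_J)\ge\eta$. A unital completely positive lift of
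the inclusion of the operator system into the Calkin algebra would give a compact $\bK$
with $\cW(\bZ_J+\bK)\subseteq\cW_{ess}(\bZ_J)$. So (1) holds.
\end{proof}

\end{document}
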